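\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\HP}{\mathbb H\mathrm P}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\HE}{\mathrm H_{\EE}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Res}{Res}
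\DeclareMathOperator{\Jac}{Jac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Probabilistic intersection in quaternionic projective space]{The probabilistic intersection ring of quaternionic projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breiding, B\"urgisser, Lerario and Mathis expressed the expected volume of an intersection of randomly moved submanifolds of a compact homogeneous space $M$ as the length of a product in a graded algebra $\HE(M)$. They described this algebra for spheres and for real and complex projective spaces.

We determine the algebra and its length functional for quaternionic projective space $\HP^n$, for every $n$. Equivalently, we determine the algebra of $\Sp(n)\Sp(1)$--invariant valuations, which was known for $n\le2$. There are eight generators and ten relations that do not depend on $n$. The remaining relations come from the Jacobian ideal of one polynomial in four variables, and expected intersection numbers are residues with respect to this ideal. We also settle the conjecture of the same authors that pullbacks between real Grassmannians have dense image: it holds for the weak--$\ast$ topology and fails for the norm topology.
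\end{abstract}

\maketitle

\section{Introduction}

Move some submanifolds of a sphere by independent random rotations and count their common points. By a classical formula of integral geometry, the average count depends only on their dimensions and volumes. In complex projective space volumes no longer suffice, because a tangent plane can be more or less complex. The missing information is carried by K\"ahler angles, and it can be organized in an algebra with two generators.

Ask now the same question in quaternionic projective space. A real tangent plane carries three skew forms instead of one, and the algebra that governs the average count has been known only for the quaternionic line and plane. In this paper we determine it in all dimensions. We first describe the results, with pointers to the precise statements.

\subsection{Probabilistic intersection problems}
Let $M=G/H$ be a Riemannian homogeneous space of a compact Lie group. Breiding, B\"urgisser, Lerario and Mathis \cite{BBLM} attach to $M$ a graded commutative algebra $\HE(M)$, the centered \emph{probabilistic intersection ring}, with a linear functional $\ell$ called length. A stratified set $Y\subseteq M$ of finite volume has a class $[Y]_\EE$, whose degree is the codimension of $Y$. Their main theorem \cite[Theorem 5.13]{BBLM} states that, for independent uniform $g_i\in G$ and total codimension at most $\dim M$,
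\begin{equation}\label{eq:PSC}
 \EE\vol(g_1Y_1\cap\dots\cap g_rY_r)=\vol(M)\,\ell\big([Y_1]_\EE\cdots[Y_r]_\EE\big).
\end{equation}

To evaluate the right hand side one has to know the ring and the length. If $M$ is a compact symmetric space of rank one, then $\HE(M)$ is the finite dimensional algebra of continuous valuations on a tangent space that are invariant under translations and under $H$ \cite[\S4.2]{BBLM}. For spheres and real projective spaces it has one generator. For $\CP^n$ it was determined by Fu \cite{Fu}, and again in \cite[\S7]{BBLM}. For the octonionic plane it was determined by Kotrbat\'y and Wannerer \cite{KW}.

This leaves $\HP^n$. Bernig \cite{Ber} computed the dimensions of the graded pieces, and Bernig and Solanes \cite{BS} found the algebra for $n=2$. They observed that their four generators do not suffice for $n\ge3$. To our knowledge the problem has remained open for all $n\ge3$; see also the introduction of \cite{KW}.

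\subsection{The ring of quaternionic projective space}
Consider the graded algebra
\begin{equation}\label{eq:pres}
 R=\R[t,p_2,p_3,p_4,v_3,v_4,v_5,w]\,\big/\,\big(v_iv_j-Q_{ij}w,\ \ v_iw,\ \ w^2\big),
\end{equation}
where $\deg t=1$, $\deg p_i=\deg v_i=i$, $\deg w=4$, and
\begin{equation}\label{eq:Q}
 (Q_{ij})_{3\le i,j\le5}=
 \begin{pmatrix}
 p_2&-3p_3&p_4\\ -3p_3&4p_4-p_2^2&-p_2p_3\\ p_4&-p_2p_3&3p_3^2
 \end{pmatrix}.
\end{equation}
We prove that $\HE(\HP^n)$ is a quotient of $R$ for every $n$, and that
\[
 \varprojlim\HE(\HP^n)\simeq R
\]
as graded algebras (Theorems \ref{th:stable} and \ref{th:ideal}). Thus the limit has nilpotent elements, whereas over $\R$ and $\C$ it is a polynomial ring.

The dependence on $n$ is governed by the polynomials $s_k$ in four variables defined by
\begin{equation}\label{eq:sk}
 \sum_{k\ge0}s_k(x)\,z^k=\prod_{i=1}^4(1-zx_i)^{-1/2}.
\end{equation}
We realize $R$ inside the algebra $\cA=(\R[x_1,\dots,x_4]\otimes\cE)^{\mathfrak S_4}$, where $\cE$ is an algebra of dimension $14$. The part of $R$ of positive degree is the image of an explicit second order operator $\cR\colon\cA\to\cA$. Neither $\cA$ nor $\cR$ depends on $n$. Writing $\Jac_n$ for the ideal of the four partial derivatives of $s_{n+1}$, we obtain
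\[
 \HE(\HP^n)\simeq R\,\big/\,\cR\big((\Jac_n\otimes\cE)^{\mathfrak S_4}\big).
\]
Theorem \ref{th:ideal} also gives $56$ generators of this ideal, of degrees between $n+1$ and $n+10$. We do not claim that this list is minimal.

\subsection{Intersection numbers as residues}
The Grothendieck residue of $\Jac_n$ defines a functional $\Res_n$ on $\cA$. In Theorem \ref{th:main} we assign to a stratified set $Y\subseteq\HP^n$ an element $F_Y\in\cA$, computed by linear algebra from finitely many integrals over the unit tangent bundle of $Y$. When the codimensions add up to $4n$, formula \eqref{eq:PSC} becomes
\[
 \EE\#(g_1Y_1\cap\dots\cap g_rY_r)
 =\frac{2\pi^{4n}}{(2n-1)!\,(2n+1)!}\,\Res_n\big(F_{Y_1}\,\cR F_{Y_2}\cdots\cR F_{Y_r}\big).
\]
With this, the ring and the length in \eqref{eq:PSC} are known for all compact symmetric spaces of rank one. By \cite{Fu,BF}, the same data determine the kinematic formulas for $\Sp(n)\Sp(1)$ on $\HH^n$. Writing those out requires inverting the matrix of the pairing, which we do not do in closed form.

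Our starting point is the known description of valuations by differential forms \cite{BB,BF,Bnd}, which was suggested in \cite{BS} as an approach to general $n$. The new steps are a restriction theorem that reduces the invariant forms to four variables, the identification of their integral with a residue, and the determination of the closed forms from their leading terms.

\subsection{Pullbacks between Grassmannians}
For real Grassmannians the ring is in general infinite dimensional. It is conjectured in \cite[\S8.2]{BBLM} that the pullbacks $\HE(G(k,m_2))\to\HE(G(k,m_1))$, for $m_1\le m_2$, have dense image. These rings carry two topologies, and Theorem \ref{th:grass} decides the conjecture for both.

\subsection*{Organization}
Section \ref{se:forms} represents classes of Grassmann zonoids by double forms on the sphere. Section \ref{se:quat} describes the invariant forms in the quaternionic case. In Section \ref{se:ring} we determine the ring, and in Section \ref{se:numbers} the intersection numbers. Section \ref{se:grass} treats Grassmannians.

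\section{Zonoids and double forms}\label{se:forms}

In this section $V$ is a Euclidean space of dimension $N$ with unit sphere $S(V)$. The material is essentially known in the language of valuations. The operator $\cR$ below plays the role of the Rumin differential in \cite{BB}, Lemma \ref{le:poincare} is a variant of the exactness statements in \cite[\S2]{Ber}, and the product rule is the convolution formula of \cite{BF}. Our notation is close to Berndtsson's superforms \cite{Bnd}, and the spanning argument in Proposition \ref{pr:classes} is in the spirit of Knoerr \cite{Kn}. We give proofs in the form that we need.

\subsection{Facts on zonoids}
We write $\cQ(V)=\bigoplus_d\cQ^d(V)$ for the algebra of classes of centered Grassmann zonoids, so that $\HE(G/H)=\cQ(V)^H$ for a cotangent space $V$. We use the following facts from \cite[\S\S2--3]{BBLM}.

The space $\cQ^d(V)$ is spanned by the classes of the zonoids $K(\nu)$ with support function $\frac12\EE|\langle\nu,\cdot\rangle|$, where $\nu$ is an integrable random simple $d$--vector. A class is zero if and only if its support function vanishes on simple vectors. The product is induced by the wedge product of independent random vectors, and $\ell(K(\nu))=\EE\|\nu\|$. Both are weak--$\ast$ sequentially continuous. Linear maps induce algebra homomorphisms. For zonoids $K_i\subseteq V$, the unit ball $B$ and $\alpha\in\cQ^d(V)$,
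\begin{equation}\label{eq:length}
 \ell([K_1]\cdots[K_N])=N!\,\mathrm{MV}(K_1,\dots,K_N),\qquad
 \ell(\alpha[B]^{N-d})=(N-d)!\,\kappa_{N-d}\,\ell(\alpha),
\end{equation}
where $\kappa_j$ is the volume of the unit ball in $\R^j$.

Every smooth even function $h$ on $S(V)$ is the support function of a virtual zonoid \cite[Theorem 3.5.4]{Sch}. We denote its class by $[h]\in\cQ^1(V)$; thus $[1]=[B]$. Segments are limits of zonoids with smooth support functions. Hence, for $\alpha\in\cQ^d(V)$,
\begin{equation}\label{eq:test}
 \alpha=0\iff\ell(\alpha[h_1]\cdots[h_{N-d}])=0\ \text{ for all smooth even }h_i.
\end{equation}

\subsection{The operator $\cR$}
Let $\cF(V)$ be the algebra of smooth sections of $\Lambda(T^*S(V)\oplus T^*S(V))$. We call its elements \emph{forms}; they have a bidegree. Let $u=(u_i)$ be the position vector on $S(V)$, and let $\xi_i$ and $\eta_i$ denote $du_i$ in the first and the second summand. These are anticommuting generators with $\langle u,\xi\rangle=\langle u,\eta\rangle=0$. Put
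\[
 t:=\langle\xi,\eta\rangle=\textstyle\sum_i\xi_i\eta_i .
\]
The group $\SL_2$ acts on the pair $(\xi,\eta)$. Its Lie algebra is generated by the even derivations $E\colon\xi\mapsto\eta\mapsto0$ and $E'\colon\eta\mapsto\xi\mapsto0$. We denote by $\Pi$ the equivariant projection onto the $\SL_2$--invariants, so $\Pi E=0$.

Let $D$ and $D'$ be the covariant exterior derivatives in the first and the second summand. They are odd derivations. Since the Hessian of $u_i$ is $-u_i$ times the metric,
\[
 Du=\xi,\quad D\xi=0,\quad D\eta=-tu,\qquad D'u=\eta,\quad D'\xi=tu,\quad D'\eta=0 .
\]
Evaluating on generators, one finds $Dt=D't=0$ and
\begin{equation}\label{eq:osp}
\begin{gathered}
 {}[E,D]=D',\quad[E',D']=D,\quad[E,D']=[E',D]=0,\\
 DD=-tE',\quad D'D'=tE,\quad DD'+D'D=(p-q)\,t\ \text{ in bidegree }(p,q).
\end{gathered}
\end{equation}

Let $\cD^d(V)$ be the space of forms of bidegree $(d,d)$ that are invariant under $\SL_2$ and under $-\mathrm{id}_V$. The sum $\cD(V)$ of these spaces is a commutative algebra. For $\Omega\in\cD(V)$ the conditions $D\Omega=0$ and $D'\Omega=0$ are equivalent by \eqref{eq:osp}. If they hold, we call $\Omega$ \emph{closed}.

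If the component of top degree of a form $F$ is $f\,t^{N-1}/(N-1)!$, we put $\int F:=\int_{S(V)}f$. The divergence theorem gives $\int DF=\int D'F=0$. The pairing $\int F\Phi$ is nondegenerate and invariant under $\OO(V)\times\SL_2$. It therefore stays nondegenerate when we pass to the invariants of $\SL_2$, of a closed subgroup of $\OO(V)$, or of both.

\begin{definition}
We put $\cR:=t+DD'$.
\end{definition}

For a function $h$, the form $\cR h$ is the tensor $\nabla^2h+h\,\mathrm{id}$ evaluated at $(\xi,\eta)$.

\begin{lemma}\label{le:R}
Let $F,\Phi\in\cD(V)$.
\begin{enumerate}
\item $\cR F$ lies in $\cD(V)$ and is closed. If $\Omega$ is closed, then $\cR(F\Omega)=(\cR F)\,\Omega$.
\item $\cR\Pi=\Pi\cR$ in bidegree $(d,d)$, and $\cR\Pi D'\Psi=0$ for $\Psi$ of bidegree $(d,d-1)$.
\item $\int(\cR F)\,\Phi=\int F\,\cR\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $E\cR F=D'D'F=tEF=0$. A vector of weight zero that is killed by $E$ is invariant, so $\cR F\in\cD(V)$. Moreover $D\cR F=tDF-tE'D'F=0$. The rest of (1) is the Leibniz rule. In bidegree $(d,d)$ the operator $DD'$ agrees with $\frac12(DD'-D'D)$, which commutes with $E$ and $E'$. Also $\cR D'\Psi=t(D'+DE)\Psi=E(tD\Psi)$. This gives (2). Finally,
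\[
 \int(DD'F)\,\Phi=\int D'F\,D\Phi=-\int F\,D'D\Phi=\int F\,DD'\Phi.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:poincare}
If $\Omega\in\cD^d(V)$ is closed and $d\ge1$, then $\Omega\in\cR(\cD^{d-1}(V))$.
\end{lemma}

\begin{proof}
Consider differential forms on $S(V)$ with values in the exterior algebra on constant generators $\vartheta_1,\dots,\vartheta_N$. Put $\eta=du$, $\omega=\langle u,\vartheta\rangle$ and $\xi=\vartheta-\omega u$. This identifies the algebra of such forms with $\cF(V)\oplus\omega\cF(V)$. The exterior derivative $\mathrm d$ satisfies $\mathrm d\omega=-t$ and $\mathrm d\xi=tu+\omega\eta$. Hence $\mathrm d=D'+\omega E$ on $\cF(V)$, and $\mathrm d\Omega=0$.

If $d<N-1$, then $\Omega$ is exact. If $d=N-1$, then $-\mathrm{id}_V$ acts by $(-1)^{N-1}$ on the values of $\Omega$ and by $(-1)^N$ on the orientation of the sphere. So the vector valued integral of $\Omega$ vanishes, and $\Omega$ is again exact. Write $\Omega=\mathrm d(\Psi-\omega F)$ with $\Psi$ of bidegree $(d,d-1)$ and $F$ of bidegree $(d-1,d-1)$. This means
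\[
 \Omega=tF+D'\Psi,\qquad E\Psi=-D'F .
\]
From $D'=ED-DE$ we get $\Omega=\cR F+ED\Psi$. Now apply $\Pi$ and average over $\pm\mathrm{id}_V$.
\end{proof}

\subsection{The class of a form}
For a subspace $L\subseteq V$ we denote by $F|_L$ the pullback of $F$ to $S(L)$.

\begin{proposition}\label{pr:classes}
There are unique linear maps $\cD^{d-1}(V)\to\cQ^d(V)$, $F\mapsto[F]$, such that
\[
 [h_1\,\cR h_2\cdots\cR h_d]=[h_1]\cdots[h_d]
\]
for smooth even functions $h_i$. They are $\OO(V)$--equivariant and have the following properties, where $F\in\cD^{d-1}(V)$.
\begin{enumerate}
\item $[F][\Phi]=[F\,\cR\Phi]$ for all $\Phi\in\cD(V)$.
\item If $d\le N$, then $(N-d)!\,\kappa_{N-d}\,\ell([F])=\int F\,t^{N-d}$.
\item If $d<N$, then $[F]=0$ if and only if $\cR F=0$.
\item The orthogonal projection $V\to L$ maps $[F]$ to $[F|_L]$.
\item If $\nu$ is a random unit simple $(N-d)$--vector, then $\ell([K(\nu)][F])=\EE\int F|_{\nu^\perp}$.
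\end{enumerate}
\end{proposition}

\begin{proof}
By the first fundamental theorem for $\SL_2$ \cite[\S5.3]{GW}, the invariants in the fiber at $u$ are generated by the elements $\langle\xi,A\eta\rangle$, where $A$ is symmetric and $Au=0$. Such an element is the value of $\cR h$ at $u$ for $h(x)=\frac12\langle x,Ax\rangle$. A partition of unity on the projective space now shows that every $F$ is a finite sum of forms $h_1\cR h_2\cdots\cR h_d$.

The classical expression of mixed volumes by mixed discriminants of the tensors $\nabla^2h_i+h_i\,\mathrm{id}$ \cite[\S5.3]{Sch}, together with \eqref{eq:length}, reads
\[
 \ell([h_1]\cdots[h_N])=\int h_1\,\cR h_2\cdots\cR h_N .
\]
So, for any decomposition of $F$ as above, the resulting class $[F]$ satisfies
\begin{equation}\label{eq:char}
 \ell([F][h_{d+1}]\cdots[h_N])=\int F\,\cR h_{d+1}\cdots\cR h_N .
\end{equation}
By \eqref{eq:test} it depends only on $F$. Equivariance and (1) are clear on the spanning forms. So is (4), because projecting a zonoid restricts its support function, and $(\cR h)|_L=\cR(h|_L)$. For (2) take all $h_i=1$ in \eqref{eq:char} and use \eqref{eq:length}. If $d<N$, then by Lemma \ref{le:R} the right side of \eqref{eq:char} equals $\int\cR F\cdot h_{d+1}\cR h_{d+2}\cdots\cR h_N$. Nondegeneracy of the pairing gives (3). Finally, $\|\nu\wedge\zeta\|$ is the norm of the projection of a simple $d$--vector $\zeta$ to $\Lambda^d(\nu^\perp)$. Thus (5) follows from (4) and from (2) applied in $\nu^\perp$.
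\end{proof}

\begin{corollary}\label{co:onto}
Let $H\subseteq\OO(V)$ be a closed subgroup acting transitively on $S(V)$, and let $\alpha\in\cQ^d(V)^H$ with $d\ge1$. Then $\alpha=[F]$ for some $F\in\cD(V)^H$. If $d<N$, then $\alpha$ is determined by the numbers $\ell(\alpha[\Phi])$ for $\Phi\in\cD^{N-d-1}(V)^H$.
\end{corollary}

\begin{proof}
The space $\cQ^N(V)$ is spanned by $[t^{N-1}]$, so let $d<N$. By Proposition \ref{pr:classes}(5), the $H$--invariant functional $\Phi\mapsto\ell(\alpha[\Phi])$ is continuous for uniform convergence. Hence averaging $\Phi$ over $H$ does not change its value, and the second claim follows from \eqref{eq:test}. By transitivity $\cD(V)^H$ is finite dimensional. On this space our functional vanishes on $\ker\cR$, by Proposition \ref{pr:classes}(3). It therefore has the form $\Phi\mapsto\int F\,\cR\Phi=\ell([F][\Phi])$ with $F\in\cD^{d-1}(V)^H$. By the second claim, $\alpha=[F]$.
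\end{proof}

\section{Invariant forms on quaternionic spheres}\label{se:quat}

For $\HP^n=\Sp(n+1)/(\Sp(n)\times\Sp(1))$ we have $V=\HH^n$ with the action of $H=\Sp(n)\Sp(1)$. Let $J_1$, $J_2$ and $J_3=J_1J_2$ be the standard complex structures commuting with $\Sp(n)$. The factor $\Sp(1)$ acts on their span through $\SO(3)$. Our aim in this section is to describe $\cD(\HH^n)^H$ and its integral.

\subsection{A universal algebra}
Write $(\theta^1,\theta^2):=(\xi,\eta)$ and $(D_1,D_2):=(D,D')$, and let $\epsilon^{ij}$ and $\epsilon_{abc}$ be the alternating symbols. For $a\in\{1,2,3\}$ and $i,j\in\{1,2\}$, the forms
\[
 \psi_a^i:=\langle J_au,\theta^i\rangle,\qquad X_a^{ij}=X_a^{ji}:=\langle J_a\theta^i,\theta^j\rangle
\]
are $\Sp(n)$--invariant. They satisfy
\begin{equation}\label{eq:DU}
 D_kt=0,\qquad D_k\psi_a^i=X_a^{ki},\qquad D_kX_a^{ij}=-t\,(\epsilon^{ki}\psi_a^j+\epsilon^{kj}\psi_a^i).
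\end{equation}

Let $\cU:=\R[t,X_a^{ij}]\otimes\Lambda(\psi_a^i)$ be the free algebra on ten commuting and six anticommuting symbols. It is bigraded like the forms, and \eqref{eq:DU} defines two odd derivations of it. The group $\SL_2$ acts on the upper indices and $\SO(3)$ on the lower ones. The identities \eqref{eq:osp} hold on the generators of $\cU$. Hence parts (1) and (2) of Lemma \ref{le:R} hold in $\cU$ as well. We put
\[
 \cA:=\cU^{\SO(3)\times\SL_2},
\]
and write $\cA^d$ for the part of bidegree $(d,d)$. Let $\ev_n\colon\cU\to\cF(\HH^n)$ be the evaluation map. It commutes with $D$, $D'$, $\Pi$ and $\cR$.

A second system of free generators will be more useful. Split $\theta^i=\sum_a\psi_a^iJ_au+\tilde\theta^i$, where $\tilde\theta^i$ takes values in the quaternionic orthogonal complement $V'\simeq\HH^{n-1}$ of $u$. Define in $\cU$
\[
 \sigma:=\sum_a\psi_a^1\psi_a^2,\quad T_a^{ij}:=\sum_{b,c}\epsilon_{abc}\psi_b^i\psi_c^j,\quad
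 \tau:=t-\sigma,\quad Z_a^{ij}:=X_a^{ij}-T_a^{ij}.
\]
Then $\ev_n\tau=\langle\tilde\theta^1,\tilde\theta^2\rangle$ and $\ev_nZ_a^{ij}=\langle J_a\tilde\theta^i,\tilde\theta^j\rangle$. We have $\cU=\R[\tau,Z_a^{ij}]\otimes\Lambda(\psi_a^i)$. The degree in $\psi$ with respect to this decomposition is called the \emph{order}. The \emph{leading term} of an element is its nonzero component of lowest order.

\begin{lemma}\label{le:ev}
The map $\ev_n$ sends $\cU^{\SO(3)}$ onto $\cF(\HH^n)^H$, and $\cA$ onto $\cD(\HH^n)^H$.
\end{lemma}

\begin{proof}
An $\Sp(n)$--invariant form is the same as an $\Sp(n-1)$--invariant in the fiber at $u$. This fiber is $\Lambda(\psi)\otimes\Lambda(\R^2\otimes V')$. The complexification of $\R^2\otimes V'$ consists of four copies of the standard representation $\C^{2n-2}$. By the first fundamental theorem for the symplectic group \cite[\S5.3]{GW}, the invariants in its exterior algebra are generated by the ten quadratic contractions. Their span is the span of the images of $\tau$ and the $Z_a^{ij}$. So $\ev_n$ maps $\cU$ onto the $\Sp(n)$--invariant forms. Both claims follow by complete reducibility.
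\end{proof}

\subsection{Restriction to diagonal matrices}
The matrices
\[
 q_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
 q_2=\sqrt{-1}\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
 q_3=q_1q_2=\sqrt{-1}\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
satisfy the quaternion relations. Over $\C$ we arrange the $Z_a^{ij}$ in a $3\times3$ matrix $Z=(Z_{ab})$ by
\begin{equation}\label{eq:Zab}
 \begin{pmatrix}-Z_a^{12}&Z_a^{11}\\-Z_a^{22}&Z_a^{12}\end{pmatrix}=\sum_bZ_{ab}\,q_b,
\end{equation}
and we define the matrix $T$ likewise. The group $\SL_2$ acts on the left side by conjugation. So $\SO(3)\times\SL_2$ acts on $Z$ and $T$ by left and right multiplication with special orthogonal matrices. By \emph{restriction} we mean the substitution
\[
 Z=\diag(\lambda_1,\lambda_2,\lambda_3),\qquad\psi_a=q_a\phi_a,
\]
where $\phi_a=(\phi_a^1,\phi_a^2)^T$ are new anticommuting variables. Put
\[
 \phi_{ab}:=\tfrac12(\phi_a^1\phi_b^2+\phi_b^1\phi_a^2),\qquad\Theta:=\phi_{11}\phi_{22}\phi_{33}.
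\]
Direct substitution gives $\psi_a^1\psi_a^2=\phi_{aa}$, and $T_{cc}=2\phi_{ab}$ for $\{a,b,c\}=\{1,2,3\}$.

Let $\cE=\bigoplus_{j=0}^3\cE^j$ be the real algebra generated by the $\phi_{ab}$, each of degree one. It is the algebra of $\SL_2$--invariants in $\Lambda(\phi)$. Its graded pieces have dimensions $1,6,6,1$, and the pairing into $\cE^3=\R\Theta$ is nondegenerate. For a symmetric $3\times3$ matrix $S$ put
\[
 \langle S\rangle:=\sum_{a,b}S_{ab}\phi_{ab},\qquad
 \Delta_S:=\sum_{a,b}S_{ab}\frac{\partial}{\partial\phi_a^2}\frac{\partial}{\partial\phi_b^1}.
\]
Then $\Delta_S\phi_{ab}=S_{ab}$. The maps $S\mapsto\langle S\rangle$ and $S\mapsto\Delta_S\Theta$ are isomorphisms onto $\cE^1$ and $\cE^2$.

Let $W$ be the group of permutations and even sign changes, acting simultaneously on $(\lambda_a)$ and $(\phi_a)$. It is the symmetric group $\mathfrak S_4$ of the variables
\begin{equation}\label{eq:x}
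\begin{aligned}
 x_1&=\tau+\lambda_1+\lambda_2+\lambda_3,&\qquad x_2&=\tau+\lambda_1-\lambda_2-\lambda_3,\\
 x_3&=\tau-\lambda_1+\lambda_2-\lambda_3,&\qquad x_4&=\tau-\lambda_1-\lambda_2+\lambda_3 .
\end{aligned}
\end{equation}
We put $\cB:=\R[x]\otimes\cE$. The ring $P_0:=\R[x]^W$ is freely generated by $\tau$ and
\[
 \bar p_2:=\sum_a\lambda_a^2,\qquad\bar p_3:=\lambda_1\lambda_2\lambda_3,\qquad\bar p_4:=\sum_{a<b}\lambda_a^2\lambda_b^2 .
\]

\begin{lemma}\label{le:cov}
The $W$--equivariant polynomial vectors $(f_1,f_2,f_3)$ form a free $P_0$--module, with basis given by $f_1=\lambda_1,\ \lambda_2\lambda_3,\ \lambda_1^3$. The $W$--equivariant polynomial symmetric matrices form a free $P_0$--module as well. A basis consists of $\diag(\lambda_a^{2j})$ for $j=0,1,2$, and the three matrices with zero diagonal and $S_{23}=\lambda_1,\ \lambda_2\lambda_3,\ \lambda_1^3$.
\end{lemma}

\begin{proof}
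An equivariant matrix is determined by $S_{11}$ and $S_{23}$, and an equivariant vector by $f_1$. The entry $S_{11}$ is invariant under even sign changes and under $\lambda_2\leftrightarrow\lambda_3$. Hence it lies in $P_0[\lambda_1^2]$, and $\lambda_1^2$ satisfies a monic cubic equation over $P_0$. The entries $S_{23}$ and $f_1$ transform like $\lambda_1$ under these substitutions. So they lie in $P_0[\lambda_1^2]\lambda_1+P_0[\lambda_1^2]\lambda_2\lambda_3$. The identities
\[
 \lambda_1^2\cdot\lambda_2\lambda_3=\bar p_3\lambda_1,\qquad
 \lambda_1^5=\bar p_2\lambda_1^3-\bar p_4\lambda_1+\bar p_3\lambda_2\lambda_3
\]
show that the listed elements generate. They are bases, since $W$ acts generically freely, so that the two modules have ranks $3$ and $6$.
\end{proof}

The next result is an analogue of Chevalley's restriction theorem.

\begin{proposition}\label{pr:restr}
Restriction is an isomorphism of algebras $\cA\simeq\cB^W$.
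\end{proposition}

\begin{proof}
We first work over $\C$. By the singular value decomposition, the orbits of the diagonal matrices are Zariski dense. So restriction is injective on invariants.

Let a signed permutation matrix in $\SO(3)$ act together with an element $k\in\SL_2(\C)$ that induces the same signed permutation of the $q_a$. This pair permutes the $\lambda_a$, permutes the $\phi_a$ in the same way without signs, and multiplies each $\phi_a$ by $k$. For the trivial permutation we see that restrictions of invariants take values in the invariants of the group $\{\pm1,\pm q_a\}$ in $\Lambda(\phi)$. These are the $\SL_2$--invariants. Indeed, $-1$ excludes odd degrees, the even part of $\Lambda(\phi)$ contains only trivial and adjoint representations of $\SL_2$, and our group fixes no vector of the adjoint one. So the restrictions lie in $\cB\otimes\C$ and are invariant under permutations. The diagonal matrices of $\SO(3)$, acting with $k=1$, give the even sign changes. Hence the restrictions are $W$--invariant.

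The invariants $\tau$, $\tr ZZ^T$, $\det Z$ and $\tr(ZZ^T)^2$ restrict to generators of $P_0$. Let $\Sigma$ be the matrix with entries $\frac12(\psi_a^1\psi_b^2+\psi_b^1\psi_a^2)$. The six invariants
\[
 \tr\big((ZZ^T)^j\Sigma\big)\ \ (j=0,1,2),\qquad\tr(Z^TT),\qquad\tr(\adj(Z)\,T),\qquad\tr(Z^TZZ^TT)
\]
restrict to the elements $\langle S\rangle$, where $S$ runs through the basis of Lemma \ref{le:cov}. Multiplication by $\sigma=\sum_a\phi_{aa}$ is an equivariant bijection $\cE^1\to\cE^2$, as one sees from $\sigma\phi_{12}=\phi_{12}\phi_{33}$ and $\sigma\phi_{11}=\phi_{11}\phi_{22}+\phi_{11}\phi_{33}$. Also $\sigma^3=6\Theta$. So the restrictions of these ten invariants generate $\cB^W$.

Complex conjugation multiplies $Z$ and $T$ on the right by $\diag(1,-1,-1)$. Hence the ten invariants are real, and the isomorphism holds over $\R$.
\end{proof}

From now on we identify $\cA$ with $\cB^W$. The derivation $D_k$ is the sum of $\sum_{a,i}Z_a^{ki}\,\partial/\partial\psi_a^i$ and of terms that raise the order. By \eqref{eq:Zab}, the parts of $D$ and $D'$ that lower the order restrict to $\delta_2$ and $-\delta_1$, where $\delta_i:=\sum_a\lambda_a\,\partial/\partial\phi_a^i$. This has two consequences. The leading term of a closed element is killed by $\delta_1$ and $\delta_2$. And for $F\in\cA$ of pure order $j$,
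\begin{equation}\label{eq:lead}
 \cR F=-\Delta_{\lambda\lambda^T}F+(\text{terms of order}\ge j).
\end{equation}

\subsection{Integration as a residue}
Recall the polynomials $s_k$ from \eqref{eq:sk}, which are multiples of the zonal polynomials with one row. Put
\[
 \Jac_n:=(\partial_1s_{n+1},\dots,\partial_4s_{n+1})\subseteq\R[x],\qquad
 \cJ_n:=(\Jac_n\otimes\cE)^W\subseteq\cA,
\]
where $\partial_i=\partial/\partial x_i$. The argument for the next lemma is familiar from the theory of rational Cherednik algebras \cite{CE}.

\begin{lemma}\label{le:milnor}
The top degree of $\R[x]/\Jac_n$ is $4n-4$. This component is one dimensional, and the multiplication pairing into it is nondegenerate.
\end{lemma}

\begin{proof}
These are the standard properties of a complete intersection of four forms of degree $n$ in four variables \cite[Chapter 5]{GH}. So we have to show that the $\partial_is_{n+1}$ have no common zero $x\in\C^4\setminus\{0\}$. Euler's identity and differentiation of \eqref{eq:sk} give
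\[
 k\,s_k=\sum_ix_i\partial_is_k,\qquad\partial_is_{k+1}=\tfrac12s_k+x_i\partial_is_k .
\]
At a common zero, induction yields $s_k(x)=0$ for all $k>n$. Then the series \eqref{eq:sk} is a polynomial in $z$, whose square is the inverse of $\prod_i(1-zx_i)$. This forces $x=0$.
\end{proof}

\begin{definition}
Let $\rho_n$ be the linear functional on $\R[x]$ that vanishes on $\Jac_n$ and in degrees other than $4n-4$, and satisfies $\rho_n(\tau^{4n-4})=(4n-4)!$. For $F\in\cB$, let $\Res_n(F)$ be the value of $\rho_n$ on the coefficient of $\Theta$ in $F$.
\end{definition}

Thus $\rho_n$ is a multiple of the Grothendieck residue. The following proof shows that $\tau^{4n-4}\notin\Jac_n$, so that the normalization is possible.

\begin{proposition}\label{pr:res}
For $F\in\cA$ we have
\[
 \int\ev_nF=\frac{2\pi^{2n}}{(2n-1)!}\,\Res_n(F).
\]
The kernel of $\ev_n\colon\cA\to\cD(\HH^n)^H$ is $\cJ_n$.
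\end{proposition}

\begin{proof}
Write $V'\otimes\C=\C^2\otimes\C^{2n-2}$. The inner product is a product of two symplectic forms, and the $J_a$ act on the first factor. The pair $\tilde\theta=(\tilde\theta^1,\tilde\theta^2)$ takes values in $U\otimes\C^{2n-2}$, where $U=\C^2\otimes\C^2$. The bilinear form
\[
 \beta(y,z):=\tfrac12\big(\langle y^1,z^2\rangle-\langle y^2,z^1\rangle\big)
\]
on this space is the product of a nondegenerate symmetric form on $U$ and a symplectic form on $\C^{2n-2}$. From \eqref{eq:Zab} and $\tr(q_bq_c)=-2\delta_{bc}$ we get
\[
 \ev_n\tau=\beta(\tilde\theta,\tilde\theta),\qquad\ev_nZ_{ab}=\beta\big(\tilde\theta,(q_b\otimes J_a)\tilde\theta\big).
\]
The identity and the nine operators $q_b\otimes J_a$ form a basis of the self--adjoint operators on $U$, orthonormal for $\frac14\tr$. Hence
\[
 \Gamma:=\tau\,\mathrm{id}+\sum_{a,b}Z_{ab}\,q_b\otimes J_a
\]
satisfies $\ev_n\tr(\Gamma A)=4\beta(\tilde\theta,A\tilde\theta)$ for every self--adjoint $A$. Fix an orthonormal basis of $U$ and take $A=yy^T$. The right side is then a quadratic expression in the $2n-2$ anticommuting components of the contraction of $\tilde\theta$ with $y$. Therefore
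\begin{equation}\label{eq:nil}
 \ev_n\,(y^T\Gamma y)^n=0\qquad\text{for all }y\in U.
\end{equation}

The operators $q_a\otimes J_a$ are commuting traceless involutions whose product is the identity. So the restriction of $\Gamma$ is diagonal in a suitable orthonormal basis, with the entries \eqref{eq:x}. Let $y\in\R^4$ be a standard Gaussian vector. Then $\EE(\sum_ix_iy_i^2)^k=2^kk!\,s_k(x)$ by \eqref{eq:sk}. For $j\ge0$ the polynomial
\[
 \EE\big[(y^T\Gamma^jy)(y^T\Gamma y)^n\big]
\]
is invariant under orthogonal conjugation of $\Gamma$, so it lies in $\cA\otimes\C$. It restricts to a nonzero multiple of $\sum_ix_i^j\partial_is_{n+1}$, and it is killed by $\ev_n$ because of \eqref{eq:nil}. These sums generate $\Jac_n\cap P_0$ over $P_0$, since the polynomials symmetric in $x_2,x_3,x_4$ form the ring $P_0[x_1]$. Thus $\ev_n$ vanishes on $\Jac_n\cap P_0$.

For $f\in P_0$ of degree $4n-4$, define $\rho(f)$ by $\ev_nf=\rho(f)\,\ev_n\tau^{4n-4}/(4n-4)!$. This makes sense, because $\ev_n\tau^{4n-4}$ spans the top exterior power of $\R^2\otimes V'$. Extend $\rho$ to all polynomials of that degree by averaging over $W$. It vanishes on $\Jac_n$, so $\rho=\rho_n$ by Lemma \ref{le:milnor}. In particular $\rho_n$ exists and is $W$--invariant.

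Let $F\in\cA^{4n-1}$. Its terms of order less than six have degree more than $4n-4$ in $\tau$ and $Z$, so they evaluate to zero. Moreover $t^{4n-1}/(4n-1)!$ and $\Theta\,\tau^{4n-4}/(4n-4)!$ have the same image under $\ev_n$. This proves the integral formula; the constant is the volume of $S^{4n-1}$.

By Lemma \ref{le:ev} and nondegeneracy on $\cD(\HH^n)^H$, the kernel of $\ev_n$ is the radical of the pairing $\Res_n(F\Phi)$ on $\cA$. This pairing is $W$--invariant and nondegenerate on $(\R[x]/\Jac_n)\otimes\cE$. Hence it is nondegenerate on the invariants $\cA/\cJ_n$, and the radical is $\cJ_n$.
\end{proof}

\section{Probabilistic intersection ring of quaternionic projective space}\label{se:ring}

By Lemma \ref{le:R}(1) we have $\cR F\cdot\cR\Phi=\cR(F\,\cR\Phi)$. So $\R\oplus\cR(\cA)$ is a subalgebra of $\cA$ consisting of closed elements. We first identify it with the algebra \eqref{eq:pres}, and then compute the kernel of its map to $\HE(\HP^n)$.

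\subsection{The eight generators of the algebra}
Consider the equivariant matrices
\[
 S_3:=\mathrm{id},\qquad
 S_4:=\begin{pmatrix}0&\lambda_3&\lambda_2\\\lambda_3&0&\lambda_1\\\lambda_2&\lambda_1&0\end{pmatrix},\qquad
 S_5:=\diag(\lambda_1^2,\lambda_2^2,\lambda_3^2).
\]
Besides $t=\cR1$, our generators are
\begin{gather*}
 p_2:=-\cR\langle S_3\rangle,\qquad p_3:=-\tfrac16\cR\langle S_4\rangle,\qquad
 p_4:=-\tfrac12\cR\langle\bar p_2S_3-S_5\rangle,\\
 v_i:=\cR(\Delta_{S_i}\Theta)\quad(i=3,4,5),\qquad w:=-2\,\cR\Theta .
\end{gather*}
The leading term of $t$ is $\tau$. By \eqref{eq:lead}, that of $p_i$ is $\bar p_i$. The elements $v_i$ and $w$ begin with the terms
\[
 \bar v_i:=-\Delta_{\lambda\lambda^T}\Delta_{S_i}\Theta,\qquad\bar w:=2\Delta_{\lambda\lambda^T}\Theta,
\]
of order two and four, respectively.

\begin{lemma}\label{le:rel}
We have $v_iv_j=Q_{ij}w$ with $Q$ as in \eqref{eq:Q}, and $v_iw=w^2=0$.
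\end{lemma}

\begin{proof}
Multiplication by $\Theta$ kills all terms of positive order. Hence $v_iw=-2\cR(\Theta v_i)=0$, and likewise $w^2=0$. Next we claim that for every symmetric matrix $S$ and every vector $\lambda$,
\begin{equation}\label{eq:adj}
 \Delta_S\Theta\cdot\Delta_{\lambda\lambda^T}\Delta_S\Theta=2\,(\lambda^T\adj(S)\,\lambda)\,\Theta .
\end{equation}
This identity is invariant under unimodular changes of $\phi_1,\phi_2,\phi_3$, so we may take $\lambda=(0,0,1)^T$. The second factor on the left is then
\[
 m:=\Delta_S(\phi_{11}\phi_{22})=S_{11}\phi_{22}+S_{22}\phi_{11}-2S_{12}\phi_{12}.
\]
The first factor is $m\phi_{33}$ plus terms of degree at least three in the four components of $\phi_1,\phi_2$, and $m$ kills these. From $\phi_{11}\phi_{12}=\phi_{22}\phi_{12}=0$ and $\phi_{12}^2=-\frac12\phi_{11}\phi_{22}$ we get $m^2=2(S_{11}S_{22}-S_{12}^2)\phi_{11}\phi_{22}$. This proves \eqref{eq:adj}.

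Take $S=\sum_iz_iS_i$ with real $z_i$. With $d_a:=z_3+z_5\lambda_a^2$ and $\{a,b,c\}=\{1,2,3\}$ we have
\[
 \adj(S)_{cc}=d_ad_b-z_4^2\lambda_c^2,\qquad\adj(S)_{ab}=z_4^2\lambda_a\lambda_b-z_4\lambda_cd_c .
\]
Therefore
\[
 \lambda^T\adj(S)\lambda=\bar p_2z_3^2+(4\bar p_4-\bar p_2^2)z_4^2+3\bar p_3^2z_5^2
 -6\bar p_3z_3z_4+2\bar p_4z_3z_5-2\bar p_2\bar p_3z_4z_5 .
\]
Put $v=\sum_iz_iv_i$. Since $\Delta_S\Theta$ has order four, only the term of order two of $v$ contributes to $\Delta_S\Theta\cdot v$. Using \eqref{eq:adj}, the identity $\bar p_i\Theta=p_i\Theta$ and the closedness of the $p_i$, we obtain
\[
 v^2=\cR(\Delta_S\Theta\cdot v)=-2\,\cR\big((z^TQz)\,\Theta\big)=(z^TQz)\,w.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:stable}
The elements $t,p_2,p_3,p_4$ are algebraically independent. The closed elements of $\cA$ form a free module over $P:=\R[t,p_2,p_3,p_4]$ with basis $1,v_3,v_4,v_5,w$. Consequently they form the algebra $\R\oplus\cR(\cA)$, and this algebra has the presentation \eqref{eq:pres}.
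\end{theorem}

\begin{proof}
The component of order zero defines a homomorphism $P\to P_0$ that sends $t,p_2,p_3,p_4$ to free generators. So these elements are algebraically independent, and $P\simeq P_0$. By Lemma \ref{le:rel} we have $\bar v_i\bar v_j=Q_{ij}(\bar p)\,\bar w$. Here $\bar w\ne0$, and $\det Q\neq0$ because it equals $-4p_4^3$ for $p_2=p_3=0$. Hence the $\bar v_i$ are linearly independent over $P_0$. Looking successively at the orders $0$, $2$ and $4$, we see that $1,v_3,v_4,v_5,w$ are linearly independent over $P$.

Let $\Omega\ne0$ be closed, with leading term $\bar\Omega$. It suffices to find a $P$--linear combination of our five elements with the same leading term, since subtracting it raises the order. We know that $\delta_1\bar\Omega=\delta_2\bar\Omega=0$.

\emph{Order zero.} Here $\bar\Omega\in P_0$, and we use $P\simeq P_0$.

\emph{Order two.} Here $\bar\Omega=\langle S\rangle$ with $S$ equivariant, and the condition means $S\lambda=0$. By Lemma \ref{le:cov}, the vectors $S_3\lambda$, $\frac12S_4\lambda$ and $S_5\lambda$ form a basis of the equivariant vectors. So the module $\mathcal K$ of equivariant matrices with $S\lambda=0$ is a complement of $\bigoplus_iP_0S_i$. By the same lemma, $\mathcal K$ is therefore free with generators of polynomial degrees $2$, $3$ and $4$. The matrices of $\bar v_3,\bar v_4,\bar v_5$ are independent elements of $\mathcal K$ of exactly these degrees. Comparing Hilbert series shows that they generate $\mathcal K$.

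\emph{Order four.} Here $\bar\Omega=\Delta_S\Theta$ with $S$ equivariant. For fixed $\lambda\ne0$, the common kernel of $\delta_1$ and $\delta_2$ is an exterior algebra on four generators, whose top component is spanned by $\Delta_{\lambda\lambda^T}\Theta$. So $S=f\lambda\lambda^T$ with an invariant rational function $f$. Since $f\lambda_1^2$ and $f\lambda_2^2$ are polynomials, $f\in P_0$. Thus $\bar\Omega\in P_0\bar w$.

\emph{Order six.} This does not occur, as $\delta_1(f\Theta)\ne0$ for $f\ne0$.

We have proved the statement on the basis. All eight generators lie in $\cR(\cA)$, so every closed element lies in $\R\oplus\cR(\cA)$. The algebra \eqref{eq:pres} maps onto this algebra by Lemma \ref{le:rel}. The map is injective, because \eqref{eq:pres} is spanned over $P$ by $1,v_3,v_4,v_5,w$.
\end{proof}

From now on we identify $R$ with $\R\oplus\cR(\cA)$. The proof gives a procedure, in three subtraction steps, for writing any $\cR F$ in terms of the generators.

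\subsection{The ideal of relations}
Let $\mathfrak S_3\subset W$ be the stabilizer of $x_1$. As a $P_0$--module with $W$--action, $\R[x]$ is the tensor product of $P_0$ with a graded regular representation in degrees at most six. Hence $\cB^{\mathfrak S_3}$ is a free $P_0$--module of rank $4\cdot14=56$. Fix a basis $B_1,\dots,B_{56}$ that is homogeneous for both degree and order. Its degrees are at most nine, and it does not depend on $n$. Put
\[
 F_{n,j}:=\sum_{\gamma\in W}\gamma\big(B_j\,\partial_1s_{n+1}\big)\in\cJ_n .
\]

\begin{theorem}\label{th:ideal}
For every $n\ge1$, the assignments $1\mapsto1$ and $\cR F\mapsto[\ev_nF]$ define a surjective homomorphism of graded algebras
\[
 \cl_n\colon R\to\HE(\HP^n).
\]
These maps are compatible with the pullbacks along $\HP^n\hookrightarrow\HP^{n+1}$. The kernel of $\cl_n$ is $\cR(\cJ_n)$. It is generated by the elements $\cR F_{n,1},\dots,\cR F_{n,56}$, whose degrees lie between $n+1$ and $n+10$.
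\end{theorem}

\begin{proof}
For $m\ge n$ the pullback is induced by the orthogonal projection $\HH^m\to\HH^n$. By Proposition \ref{pr:classes}(4) it maps $[\ev_mF]$ to $[\ev_nF]$. Suppose that $\cR F=0$. For large $m$ we have $[\ev_mF]=0$ by Proposition \ref{pr:classes}(3), and so $[\ev_nF]=0$. Thus $\cl_n$ is well defined and compatible with pullbacks. It is multiplicative by Proposition \ref{pr:classes}(1), and surjective by Corollary \ref{co:onto} and Lemma \ref{le:ev}. Its kernel contains $\cR(\cJ_n)$ by Proposition \ref{pr:res}.

Conversely, let $F\in\cA^{d-1}$ with $[\ev_nF]=0$. If $d>4n$, then $\ev_nF=0$ and $F\in\cJ_n$. So let $d\le4n$. We claim that
\[
 \int(\ev_nF)\,\Omega=0\qquad\text{for all closed }\Omega\in\cD^{4n-d}(\HH^n)^H.
\]
If $d=4n$, then $\Omega$ is constant, and this is Proposition \ref{pr:classes}(2). Otherwise $\Omega=\cR\Phi$ by Lemma \ref{le:poincare}, and the integral equals $\ell([\ev_nF][\Phi])=0$.

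Let $\mathcal L$ be the space of forms $\Pi D'\Psi$, where $\Psi\in\cF(\HH^n)^H$ has bidegree $(d-1,d-2)$. For $\Omega\in\cD^{4n-d}(\HH^n)^H$ we have $\int(\Pi D'\Psi)\,\Omega=\int\Psi\,D'\Omega$. So the annihilator of $\mathcal L$ consists exactly of the closed $\Omega$. All these spaces are finite dimensional, and the claim implies $\ev_nF\in\mathcal L$. By Lemma \ref{le:ev} there is $\Psi\in\cU^{\SO(3)}$ of bidegree $(d-1,d-2)$ with $F-\Pi D'\Psi\in\cJ_n$. Since $\cR\Pi D'\Psi=0$ by Lemma \ref{le:R}(2), we get $\cR F\in\cR(\cJ_n)$.

Averaging over $W$ shows that the $F_{n,j}$ generate $\cJ_n$ over $P_0$. They also generate it over $P$. Indeed, $\cJ_n$ is an ideal of $\cA$ that is graded by the order, and each $F_{n,j}$ has pure order. Replacing a coefficient in $P_0$ by the corresponding element of $P$ therefore produces an error in $\cJ_n$ of higher order, and we conclude by descending induction. As $\cR$ is $P$--linear, the $\cR F_{n,j}$ generate $\cR(\cJ_n)$.
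\end{proof}

\begin{corollary}
The map $\cl_n$ is bijective in degrees at most $n$. Hence $\varprojlim\HE(\HP^n)\simeq R$ as graded algebras, and for $n\ge5$ the algebra $\HE(\HP^n)$ needs exactly eight generators. For every $n$, the class $\cl_n(w)$ is nonzero and has square zero.
\end{corollary}

\begin{proof}
The kernel of $\cl_n$ starts in degree at least $n+1$. The generators in \eqref{eq:pres} have degree at most five, and the relations have degree at least six. Finally, $\ell(\cl_n(wt^{4n-4}))$ is a nonzero multiple of $\Res_n(\Theta\tau^{4n-4})=(4n-4)!$.
\end{proof}

By Theorem \ref{th:stable}, the Poincar\'e series of $R$ is
\[
 \frac{1+z^3+2z^4+z^5}{(1-z)(1-z^2)(1-z^3)(1-z^4)} .
\]
This agrees with Bernig's count of global valuations \cite[Theorem 1.2]{Ber}, which we have not used.

\section{Probabilistic intersection numbers}\label{se:numbers}

We begin by recording, for any homogeneous space, that \eqref{eq:PSC} lifts from lengths to classes and that the ring contains no more than intersection numbers. This is a formal consequence of \eqref{eq:PSC}. A related product rule for zero sets of random fields is due to Mathis and Stecconi \cite{MS}.

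\begin{proposition}\label{pr:numerical}
Let $M=G/H$ have dimension $N$.
\begin{enumerate}
\item A class $\alpha\in\HE^d(M)$ is zero if and only if $\ell(\alpha[Y]_\EE)=0$ for all stratified sets $Y$ of dimension $d$ and finite volume.
\item For compact submanifolds $Y_i$ of positive codimensions with sum $d\le N$,
\[
 \EE\,[g_1Y_1\cap\dots\cap g_rY_r]_\EE=[Y_1]_\EE\cdots[Y_r]_\EE,
\]
where the left side is the class of the expected zonoid.
\end{enumerate}
\end{proposition}

\begin{proof}
The cases $d=0$ and $d=N$ are clear. Let $Y$ be a small closed $d$--disc centered at the base point, whose conormal space there is given by a prescribed unit simple vector $\nu$. As the radius tends to zero, $[Y]_\EE/\ell([Y]_\EE)$ converges weak--$\ast$ to the $H$--average of $[K(\nu)]$. Since $\alpha$ is invariant, the condition in (1) gives $\ell(\alpha[K(\nu)])=0$. So the support function of $\alpha$ vanishes on all simple vectors, and $\alpha=0$.

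For (2), multiply either side by $[Y]_\EE$, where $\dim Y=d$, and take the length. By \eqref{eq:PSC} and Tonelli's theorem, both results equal $\EE\#(gY\cap g_1Y_1\cap\dots\cap g_rY_r)/\vol(M)$. Now apply (1).
\end{proof}

We return to $\HP^n$, with the metric of the quotient $S^{4n+3}/\Sp(1)$. Its volume is $\pi^{2n}/(2n+1)!$. Put
\[
 C_n:=\frac{2\pi^{4n}}{(2n-1)!\,(2n+1)!}.
\]
For $\Phi\in\cA$ the form $\ev_n\Phi$ is $H$--invariant, so it is defined on the unit sphere of every tangent space. For a stratified set $Y$ of finite volume and dimension $m\ge1$, and for $\Phi\in\cA^{m-1}$, we put
\[
 I_Y(\Phi):=\int_Y\Big(\int(\ev_n\Phi)|_{T_yY}\Big)\,\mathrm dy .
\]
The integrand depends only on the restrictions of the metric and of the three K\"ahler forms to $T_yY$.

\begin{theorem}\label{th:main}
Let $n\ge1$.
\begin{enumerate}
\item For every stratified set $Y\subseteq\HP^n$ of finite volume and codimension $0<d<4n$, the finite linear system
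\[
 C_n\Res_n(F_Y\,\cR\Phi)=I_Y(\Phi)\qquad\text{for all }\Phi\in\cA^{4n-d-1}
\]
has a solution $F_Y\in\cA^{d-1}$. Every solution satisfies $\cl_n(\cR F_Y)=[Y]_\EE$.
\item Let $Y_1,\dots,Y_r$ be such sets, with codimensions adding up to $4n-m$, where $m\ge0$. For independent uniform $g_i\in\Sp(n+1)$,
\[
 \EE\vol_m(g_1Y_1\cap\dots\cap g_rY_r)
 =\frac{C_n}{m!\,\kappa_m}\,\Res_n\big(t^m\,F_{Y_1}\,\cR F_{Y_2}\cdots\cR F_{Y_r}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By definition \cite[\S5.3]{BBLM}, $\vol(\HP^n)[Y]_\EE=\vol(Y)[K(\nu)]$. Here $\nu$ is the unit conormal at a uniform point of $Y$, moved to the base point and rotated by a uniform element of $H$. Proposition \ref{pr:classes}(5) gives
\[
 I_Y(\Phi)=\vol(\HP^n)\,\ell\big([Y]_\EE\,[\ev_n\Phi]\big).
\]
By Propositions \ref{pr:classes} and \ref{pr:res} we also have, for $F\in\cA^{d-1}$,
\[
 C_n\Res_n(F\,\cR\Phi)=\vol(\HP^n)\,\ell\big([\ev_nF]\,[\ev_n\Phi]\big).
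\]
By Corollary \ref{co:onto}, $F$ solves the system if and only if $[\ev_nF]=[Y]_\EE$. Such an $F$ exists by Theorem \ref{th:ideal}. This proves (1). The product of the classes $[Y_i]_\EE$ is $[\ev_n(F_{Y_1}\cR F_{Y_2}\cdots\cR F_{Y_r})]$. Now (2) follows from \eqref{eq:PSC}, Proposition \ref{pr:classes}(2) and Proposition \ref{pr:res}.
\end{proof}

\begin{example}
Let $n=1$, so that $\HP^1$ is a sphere of radius $\frac12$. Then $\Jac_1=(x_1,\dots,x_4)$ and $\cA/\cJ_1=\R[\sigma]/(\sigma^4)$. In $\HE(\HP^1)$ we get
\[
 p_2=-t^2,\qquad v_3=\tfrac12t^3,\qquad w=-\tfrac13t^4,\qquad p_3=p_4=v_4=v_5=0 .
\]
We have $C_1=\pi^4/3$ and $\Res_1(t^3)=6$. A great hypersphere $Y$ has volume $\pi^2/4$, so $I_Y(t^2)=2\pi^3$ and $F_Y=1/\pi$. Theorem \ref{th:main} gives $6C_1/\pi^4=2$ common points for four of them, as it must.
\end{example}

\section{Pullbacks between real Grassmannians}\label{se:grass}

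For $G(k,m)=\OO(k+m)/(\OO(k)\times\OO(m))$ we have $V=\R^{k\times m}$ and $H=\OO(k)\times\OO(m)$. Fix $m_1\le m_2$ and write $V_i$ and $H_i$ for the corresponding spaces and groups. The pullback
\[
 f^*\colon\HE(G(k,m_2))\to\HE(G(k,m_1))
\]
is induced by the orthogonal projection $V_2\to V_1$. The two topologies on these rings come from the weak--$\ast$ topology and the total variation norm on generating measures \cite[\S\S2.5, 3.4]{BBLM}.

\begin{theorem}\label{th:grass}
The image of $f^*$ is sequentially dense in the weak--$\ast$ topology. If $k\ge2$ and $2\le m_1<m_2$, then it is not dense in the norm topology, already in degree one. In particular, $f^*$ is then not surjective.
\end{theorem}

\begin{proof}
Let $p=\sum h_1\otimes\dots\otimes h_d$ be a polynomial on $V_i^d$ that is even in each argument, with even $h_j$. Put $[p]:=\sum[h_1]\cdots[h_d]$, where the $h_j$ are restricted to the sphere. The projection $V_2\to V_1$ maps $[p]$ to the class of the restriction of $p$. Suppose that $p(A_1,\dots,A_d)$ is such a polynomial on $V_1^d$ and is $H_1$--invariant. By the first fundamental theorem for $\OO(m_1)$ \cite[\S5.2]{GW}, it is a polynomial in the entries of the matrices $A_iA_j^T$. The same expression defines an $\OO(m_2)$--invariant extension to $V_2^d$. We average this extension over $\OO(k)$ and over the signs of the arguments. This shows that $[p]$ lies in the image of $f^*$.

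Every element of $\HE^d(G(k,m_1))$ is a linear combination of two classes $[K(\nu_1\wedge\dots\wedge\nu_d)]$, where $(\nu_i)$ is a random orthonormal frame with $H_1$--invariant law. Given the frame, let $\zeta_1,\dots,\zeta_d$ be independent unit vectors, with densities proportional to $\langle\nu_i,\cdot\rangle^{2j}$. The cosine transform preserves each space of spherical harmonics. Hence, on the product of the unit spheres,
\[
 p_j(u_1,\dots,u_d):=\EE\prod_i\tfrac12|\langle\zeta_i,u_i\rangle|
\]
agrees with an $H_1$--invariant polynomial that is homogeneous of degree $2j$ in each argument. Conditioning on the frame gives $[p_j]=[K(\zeta_1\wedge\dots\wedge\zeta_d)]$. As $j\to\infty$, the vector $\zeta_i$ concentrates at $\pm\nu_i$. So $[p_j]$ converges weak--$\ast$ to $[K(\nu_1\wedge\dots\wedge\nu_d)]$. This proves the first claim.

In degree one, classes are invariant signed measures on projective space, and $f^*$ is a weighted pushforward \cite[\S2.5]{BBLM}. Let $\mathcal O\subset\mathbb P(V_1)$ be the orbit of matrices $B$ for which the spectrum of $B^TB$ is proportional to $(2,1,0,\dots,0)$. We claim that for every $A\in V_2$ and uniform $g\in\OO(m_2)$, the projection of $Ag$ almost surely does not represent a point of $\mathcal O$. Then every measure in the image of $f^*$ gives mass zero to $\mathcal O$. The invariant probability measure on $\mathcal O$ is therefore not in the norm closure of the image.

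Suppose that the claim fails for $A$. Let $S=A^TA\ne0$, and let $S_L$ be its compression to an $m_1$--plane $L\subset\R^{m_2}$. The analytic equations
\[
 3^j\tr(S_L^j)=(2^j+1)(\tr S_L)^j\qquad(j\ge1)
\]
hold on a set of positive measure in the connected Grassmannian, and hence everywhere. So every $S_L$ has spectrum $(2c,c,0,\dots,0)$ with $c=c(L)\ge0$. Let $e_i$ be orthonormal eigenvectors of $S$, with eigenvalues $\mu_1\ge\dots\ge\mu_{m_2}$. Let $L$ be spanned by $e_1$, $\cos\vartheta\,e_2+\sin\vartheta\,e_{m_2}$ and $e_3,\dots,e_{m_1}$. The largest eigenvalue of $S_L$ is $\mu_1$, so its trace is $\frac32\mu_1$ for all $\vartheta$. Hence $\mu_2=\mu_{m_2}$, and $\vartheta=0$ gives $\mu_2=\mu_1/2>0$. But then the compression to the span of $e_2,\dots,e_{m_1+1}$ is a positive multiple of the identity. This is a contradiction.
\end{proof}

\section{Table of notation}

\begin{center}
\begin{tabular}{ll}
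$\cQ(V)$, $\ell$ & classes of centered Grassmann zonoids and their length, \S2.1\\
$\cF(V)$, $\cD(V)$ & double forms on the sphere and the invariant subalgebra, \S2.2\\
$\cR$ & the operator $t+DD'$, \S2.2 and \eqref{eq:DU}\\
$[F]$ & the class of a form, Proposition \ref{pr:classes}\\
$\cA\simeq\cB^W$ & the universal algebra of invariant forms, Proposition \ref{pr:restr}\\
$\cE$, $\Theta$ & the algebra of dimension $14$ and its top element, \S3.2\\
$\Jac_n$, $\cJ_n$, $\Res_n$ & the Jacobian ideal, the induced ideal of $\cA$, the residue, \S3.3\\
$R$, $\cl_n$ & the algebra \eqref{eq:pres} and its map to $\HE(\HP^n)$, Theorem \ref{th:ideal}
\end{tabular}
\end{center}

\end{document}
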